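\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{On linear Lee codes that are nearly diameter perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2022, Zhang and Ge proved that the only dimensions $n\ge3$ with a linear diameter perfect Lee code of distance $6$ are $3$ and $11$. Such a code is a lattice that meets every double Lee sphere of radius $2$ exactly once. In this paper, we prove a quantitative form of their theorem with the optimal order of magnitude. In every other dimension $n\ge3$, every lattice violates this condition with total squared error at least $cn$ per period, where $c>0$ is absolute. Error $4n-2$ occurs for infinitely many $n$. Moreover, for every even $d\ge6$ and all large $n$, we show that the index of a linear Lee code of distance $d$ exceeds the code--anticode bound by a factor of more than $1+2/(d^3n)$.
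\end{abstract}

\section{Introduction}
The \emph{Lee weight} of $x\in\Z^n$ is $|x|=\sum_i|x_i|$, and the \emph{Lee distance} of $x$ and $y$ is $|x-y|$. By a \emph{lattice}, or a \emph{linear Lee code}, we mean a subgroup of finite index in $\Z^n$. We write $S_{n,r}(x)$ for the set of points within distance $r$ of $x$, and $e_1,\dots,e_n$ for the standard basis.

Golomb and Welch \cite{GW} conjectured that $S_{n,r}(0)$ does not tile $\Z^n$ when $n\ge3$ and $r\ge2$; see \cite{HK} for the history. Leung and Zhou \cite{LZ} settled the lattice case for $r=2$. Lattice packings that miss the bound for $r=2$ by one were studied in \cite{XZ,ZZ}. In recent preprints, Chen, Huang and Luo proved the conjecture for lattices \cite{CHL1} and for arbitrary tilings \cite{CHL2}.

All of these results concern odd minimum distance. For distance $2r+2$, the relevant shape is the \emph{double Lee sphere}
\[DS_{n,r}(x,y)=S_{n,r}(x)\cup S_{n,r}(y),\qquad |x-y|=1.\]
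It has diameter $2r+1$, so a lattice $L$ with minimum distance at least $2r+2$ satisfies the \emph{code--anticode bound}
\[[\Z^n:L]\ge|DS_{n,r}|.\]
When equality holds, $L$ is a linear \emph{diameter perfect} Lee code, or a linear $DPL(n,2r+2)$ code \cite{E,HA}. For distance $6$ the bound is $4n^2+2$.

Following a question of Etzion \cite{E}, Horak and AlBdaiwi \cite{HA} stated the conjecture that $(3,6)$ is the only pair with $n\ge3$ and $d>4$ for which a $DPL(n,d)$ code exists. Zhang and Ge disproved it and settled the linear case for $d=6$.

\begin{theorem}[\cite{ZG}]\label{thm:ZG}
Let $n\ge3$. A linear $DPL(n,6)$ code exists exactly when $n\in\{3,11\}$.
\end{theorem}

This leaves open whether a lattice can come very close to being diameter perfect. We measure closeness as follows.

\begin{definition}
Let $L\subseteq\Z^n$ be a lattice and put $\nu_i(x)=|L\cap DS_{n,r}(x,x+e_i)|$. The \emph{quadratic defect} and the \emph{absolute defect} of $L$ are
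\[\Delta_r(L)=\max_i\sum_{x\in\Z^n/L}(\nu_i(x)-1)^2,\qquad
\delta_r(L)=\max_i\sum_{x\in\Z^n/L}|\nu_i(x)-1|.\]
\end{definition}

Clearly $\delta_r(L)\le\Delta_r(L)$. If $L$ has minimum distance at least $2r+2$, both defects equal $[\Z^n:L]-|DS_{n,r}|$. Two points at distance at most $2r+1$ lie in a common double sphere, so the defects vanish exactly for linear $DPL(n,2r+2)$ codes.

Our main result strengthens Theorem~\ref{thm:ZG} to a bound of the best possible order. It assumes nothing about the index or the minimum distance of the lattice.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(1)] There is a constant $c>0$ such that $\Delta_2(L)\ge cn$ for every $n\ge4$, $n\ne11$, and every lattice $L\subseteq\Z^n$. For all large $n$ we have $\Delta_2(L)>n/27$.
\item[(2)] If $n=2^t$ with $t\ge3$ odd, there is a lattice $L\subseteq\Z^n$ with $\Delta_2(L)=\delta_2(L)=4n-2$.
\end{enumerate}
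\end{theorem}

In particular, for $n\ge4$, $n\ne11$, a linear Lee code of distance $6$ has index at least $4n^2+2+cn$. This consequence extends to every even distance.

\begin{theorem}\label{thm:codes}
Fix $r\ge2$ and put $d=2r+2$. For all large $n$, every lattice $L\subseteq\Z^n$ with minimum distance at least $d$ satisfies
\[[\Z^n:L]>\Bigl(1+\frac{2}{d^3n}\Bigr)|DS_{n,r}|.\]
\end{theorem}

For the absolute defect we obtain the optimal exponent, and a linear bound outside one thin family.

\begin{theorem}\label{thm:abs}
Fix $\eta>0$. For all large $n$, every lattice $L\subseteq\Z^n$ satisfies $\delta_2(L)\ge n^{1-\eta}$. Moreover, $\delta_2(L)>n/27$ unless $\Z^n/L\cong\Z_2\times\Z_3^t$ for some $t$ and $L$ meets every double sphere of radius $2$.
\end{theorem}

We do not determine the best constant in Theorem~\ref{thm:main}, and we do not treat nonlinear codes. The lattices in part (2) contain the vectors $4e_i$, so they do not show that Theorem~\ref{thm:codes} is sharp.

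The proof starts from the fibre method of Chen, Huang and Luo \cite[Section 3]{CHL1}. The partition in Lemma~\ref{lem:partition}, the identities (\ref{eq:scalar}) and the pair count in Lemma~\ref{lem:pairs} adapt their arguments for exact tilings by Lee spheres. We show that, even in the presence of errors, these force $r=2$ and make the even part of $\Z^n/L$ an elementary abelian $3$-group. That last case is treated with characters, using a perturbed form of the group ring equation of \cite{ZG}.

Section~\ref{sec:prelim} recalls two known results and expresses the defects in a group ring. Section~\ref{sec:proof} contains the proofs of the three theorems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Group rings and two known results}
Let $G$ be a finite abelian group, written additively. We write elements of $\Z[G]$ as $X=\sum_gX(g)[g]$, and put
\[\|X\|=\sum_g|X(g)|,\qquad X^{(j)}=\sum_gX(g)[jg],\qquad \chi(X)=\sum_gX(g)\chi(g)\]
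for $j\in\Z$ and $\chi\in\widehat G$. A subset of $G$ is identified with the sum of its elements. Fourier coefficients of a function on a finite abelian group are normalized as averages. Thus for a function with values $\pm1$, their squared moduli sum to $1$.

The first result is a case of Ridout's theorem. It is used only for the bound $n^{1-\eta}$ in Theorem~\ref{thm:abs}.

\begin{lemma}[\cite{R}]\label{lem:ridout}
For every real algebraic irrational $\alpha$ and every $\eta>0$, there is $c'>0$ such that $|3^l\alpha-x|\ge c'3^{-\eta l}$ for all integers $x$ and $l\ge0$.
\end{lemma}

The second gives the parameters of the quaternary Preparata codes.

\begin{lemma}[\cite{HKCSS}]\label{lem:prep}
Let $n=2^t$ with $t\ge3$ odd. There is a subgroup of $\Z_4^n$ of index $4n^2$ and minimum Lee distance $6$, all of whose words have coordinate sum zero.
\end{lemma}

\subsection{Group ring representation of the defects}
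Let $D=\{\pm e_1,\dots,\pm e_n\}$ be the set of \emph{directions}, and let $N=|D|=2n$. The \emph{support} of $x\in\Z^n$ is the set of directions
\[\supp x=\{\sgn(x_i)e_i:\ x_i\ne0\}.\]
Put $\Sigma_j=\{x:|x|=j\}$ and $P_j=\Sigma_j\cup\Sigma_{j-2}\cup\Sigma_{j-4}\cup\cdots$. For $a\in D$, the weight $|x-a|$ is $|x|-1$ if $a\in\supp x$, and $|x|+1$ otherwise. Hence
\begin{equation}\label{eq:shift}
P_r+a=P_{r-1}\cup\{x\in\Sigma_{r+1}:\ a\in\supp x\},
\end{equation}
and $DS_{n,r}(0,a)$ is the disjoint union of $P_r$ and $P_r+a$.

For a lattice $L$, let $G=\Z^n/L$, and write $\bar x$ or $\pi(x)$ for the image of $x$ in $G$. With $P=\sum_{v\in P_r}[\bar v]$, we have
\begin{equation}\label{eq:delta}
\delta_r(L)=\max_{a\in D}\|([0]+[\bar a])P-G\|.
\end{equation}
Let $G_j$ be the image of the set of vectors of weight congruent to $j$ modulo $2$.

\begin{lemma}\label{lem:even}
Suppose that $\delta_r(L)<|DS_{n,r}|/(4r+4)$. Then every vector of $L$ has even weight. For any lattice with this property, $G_0$ has index $2$ in $G$, and $E=P-G_r$ satisfies
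\[\delta_r(L)=2\|E\|,\qquad \Delta_r(L)=2\sum_gE(g)^2.\]
\end{lemma}
\begin{proof}
Write $\delta=\delta_r(L)$. Then $|G|\ge|DS_{n,r}|-\delta>(4r+3)\delta$. The image of a double sphere has at least $|G|-\delta>|G|/2$ elements. So every element of $G$ is a difference of two of them, and has a preimage of weight at most $2r+1$.

Suppose that $x$ is a shortest vector of odd weight in $L$. If $|x|\ge4r+4$, write $x=x'+x''$ with $|x|=|x'|+|x''|$ and $|x'|,|x''|\ge2r+2$. Choose $y$ with $\pi(y)=\pi(x')$ and $|y|\le2r+1$. Then $x'-y$ and $x''+y$ are shorter vectors of $L$, and one of them has odd weight. Hence $|x|\le4r+3$.

All coefficients of $Q=2P-G$ are odd, so $\|Q\|\ge|G|$. By (\ref{eq:delta}), $\|[\bar a]Q+Q\|\le2\delta$ for $a\in D$. Applying this along a shortest path from $0$ to $x$ gives
\[2|G|\le\|[\bar x]Q+Q\|\le2|x|\delta\le2(4r+3)\delta,\]
a contradiction.

For the last assertion, note that $([0]+[\bar a])P-G=E+[\bar a]E$, and the two summands are supported on different cosets of $G_0$.
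\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:abs}}\label{sec:proof}
We first study the vectors of weight $r+1$ with a given image in $G$. Their number is controlled by the residue of $2n$ modulo $r+1$, and all residues but one lead to a contradiction. The remaining residue leads to ternary codes. The construction is given in the last subsection.

Fix $r\ge2$ and put
\[m=r+1,\qquad p=|P_r|,\qquad \eps=\frac1{2m^3}.\]
Until the last subsection we assume that $n$ is large and that $L$ satisfies the following two conditions.
\begin{enumerate}
\item[(A)] $\delta_r(L)\le2\eps p/N$.
\item[(B)] Either $r=2$, or $L$ has minimum distance at least $2r+2$.
\end{enumerate}
All asymptotic notation refers to $n\to\infty$ with $r$ fixed, uniformly in $L$.

By Lemma~\ref{lem:even}, $P=G_r+E$ with $\|E\|\le\eps p/N$. In particular $h:=|G_0|=(1+o(1))p$, and for every $X\subseteq G$,
\begin{equation}\label{eq:count}
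|\{v\in P_r:\ \bar v\in X\}|\le|X|+\|E\|.
\end{equation}
Call $g\in G_r$ \emph{faulty} if $E(g)\ne0$, and call $v\in P_r$ \emph{faulty} if $\bar v$ is. There are at most $\|E\|$ faulty elements and, by (\ref{eq:count}), at most $2\|E\|$ faulty vectors.

Let $B$ be the set of vectors with exactly $r-1$ nonzero entries, all equal to $\pm1$, and let
\[A=\{2a+u:\ a\in D,\ u\in B,\ \pm a\notin\supp u\}\subseteq\Sigma_m.\]
We call $a$ the \emph{heavy direction} of $2a+u$. For fixed $j$, both $|\Sigma_j|$ and $|P_j|$ are $(1+o(1))N^j/j!$. Also, $|A|$ and $N|B|$ are both $(r+o(1))p$.

Distinct directions have distinct images in $G$. Indeed, if $\bar a=\bar b$ with $a\ne b$, then all vectors of $a+B$ are faulty, whereas $|B|>2\|E\|$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(1)] For $\kappa\in G\setminus\{0\}$, at most $(\eps+o(1))|B|$ vectors $u\in B$ satisfy $\bar u+\kappa\in\pi(B)$.
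\item[(2)] If at least $\gamma N$ directions have images in one coset of a subgroup $K\le G_0$, then $|K|\ge(\gamma^r-o(1))h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $\bar u+\kappa=\pi(u')$ with $u'\in B$. Since $u'\ne u$, there is $s\in\supp u'\setminus\supp u$. The vector $v=u-s$ lies in $\Sigma_r$, and $\bar v\in\pi(\Sigma_{r-2})-\kappa$. As $-s\in\supp v$, each $v$ arises from at most $r$ vectors $u$. By (\ref{eq:count}), the number of $u$ is at most $r(|\Sigma_{r-2}|+\|E\|)\le(\eps+o(1))|B|$.

(2) Sums of $r$ of these directions on distinct axes give at least $(\gamma^r-o(1))p$ vectors of $P_r$. Their images lie in one coset of $K$, so (\ref{eq:count}) applies.
\end{proof}

For $z\in G_m$, let $F_z=\{x\in\Sigma_m:\bar x=z\}$. Call $z$ \emph{regular} if none of the elements $z-\bar a$, $a\in D$, is faulty. At most $N\|E\|\le\eps p$ elements of $G_m$ are irregular. A \emph{hole} is a regular element outside $\pi(P_{r-1})$.

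\begin{lemma}\label{lem:partition}
If $z$ is a hole, the supports of the members of $F_z$ partition $D$. If $z$ is regular but not a hole, then $F_z=\emptyset$.
\end{lemma}
\begin{proof}
For regular $z$ and each $a\in D$, exactly one vector of $P_r+a$ has image $z$. Both statements now follow from (\ref{eq:shift}).
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $\Gamma\subseteq D\times D$. Consider the ordered pairs of distinct vectors $x=2a+u$, $x'=2a'+u'$ in $A$ such that $(a,a')\in\Gamma$ and $\pi(x)=\pi(x')$ is a hole. Their number is at most
\[\bigl(r^2|\Gamma|/N^2+4\eps+o(1)\bigr)p.\]
\end{lemma}
\begin{proof}
We count triples $(x,x',s)$ with $s\in\supp u'$. Each pair gives $r-1$ triples. By Lemma~\ref{lem:partition}, $s\notin\supp u$. So $v=u-s$ lies in $\Sigma_r$ and has $-s$ in its support, and
\[\bar v=\pi\bigl(2a'-2a+(u'-s)\bigr).\]

If $v$ is not faulty, it is determined by $(a,a')$ and $u'-s\in\Sigma_{r-2}$. There are then at most $r$ choices for $s$, and $s$ determines $u$ and $u'$. This gives at most $r|\Gamma||\Sigma_{r-2}|$ triples.

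If $v$ is faulty, there are at most $2\|E\|\cdot r\cdot N$ choices for $(v,s,a)$. These determine $x$, and $x'$ is the only member of $F_{\bar x}$ with $s$ in its support.

The claim follows from $N^2|\Sigma_{r-2}|=(r(r-1)+o(1))p$ and $2r/(r-1)\le4$.
\end{proof}

For a hole $z$, put $Z(z)=|F_z\cap A|$. Let $\Omega$ be the set of holes $z$ such that every member of $F_z$ has support of size at least $r$. Each such member either lies in $A$ or has $m$ entries $\pm1$.

\begin{lemma}\label{lem:omega}
We have $|\Omega|\ge(1-\eps-o(1))p$. At most $(2m\eps+o(1))p$ vectors of $A$ have images outside $\Omega$.
\end{lemma}
\begin{proof}
The set $P_{r-1}$ has size $O(N^{r-1})=o(p)$, and so does the set of vectors in $\Sigma_m$ with support smaller than $r$. This proves the first statement, and shows that only $o(p)$ holes lie outside $\Omega$. By Lemma~\ref{lem:pairs}, the sum of $Z(z)^2$ over all holes is $O(p)$. By the Cauchy--Schwarz inequality, the holes outside $\Omega$ account for $o(p)$ vectors of $A$.

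By Lemma~\ref{lem:partition}, it remains to count the vectors $x=2a+u\in A$ such that $\bar x-\bar b$ is faulty for some $b\in D$. If $b\in\supp x$, then $x-b$ is a faulty vector, which gives at most $2N\|E\|$ vectors $x$. Otherwise $v=u-b\in\Sigma_r$, and $\bar v+2\bar a$ is faulty. For each $a$, there are at most $2\|E\|$ such $v$ by (\ref{eq:count}), and then at most $r$ choices for $b$. The total is at most $(2+2r)N\|E\|\le2m\eps p$.
\end{proof}

For $z\in\Omega$, the members of $F_z\cap A$ have distinct heavy directions. We call these the heavy directions of $z$, and denote their sum by $\xi(z)\in\Z^n$. Now add up the weights of the members of $F_z$, and then the members themselves. Since $\sum_{a\in D}a=0$, Lemma~\ref{lem:partition} gives
\begin{equation}\label{eq:scalar}
m|F_z|=N+Z(z),\qquad |F_z|\,z=\pi(\xi(z)).
\end{equation}
Write $N+k=mq$ with $0\le k\le r$, and put
\[M=\{z\in\Omega:\ Z(z)=k\},\qquad K=\{g\in G_0:\ qg=0\}.\]
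By (\ref{eq:scalar}), $Z(z)\equiv k\pmod m$ on $\Omega$, and $qz=\pi(\xi(z))$ on $M$. Moreover,
\[m|M|\ge\sum_{z\in\Omega}(k+m-Z(z))\ge(k+m)|\Omega|-|A|,\]
so that
\begin{equation}\label{eq:M}
|M|\ge\Bigl(\frac{k+1}{m}-2\eps-o(1)\Bigr)p.
\end{equation}
We distinguish three cases according to $k$.

\subsection{$2n\equiv0\pmod{r+1}$}
\begin{proposition}\label{prop:zero}
The case $k=0$ does not occur.
\end{proposition}
\begin{proof}
Suppose that $k=0$. Since $Z(Z-m)=Z(Z-1)-rZ$, Lemmas~\ref{lem:pairs} and \ref{lem:omega} give
\[\sum_{z\in\Omega}Z(z)(Z(z)-m)\le\bigl((4+2mr)\eps+o(1)\bigr)p.\]
All terms are nonnegative, and a term with $Z(z)\ge2m$ is at least $mZ(z)$. Note that $4/m+2r\le2m$. Together with Lemma~\ref{lem:omega}, this shows that all but at most $(4m\eps+o(1))p$ vectors of $A$ have images in
\[\Omega_1=\{z\in\Omega:\ Z(z)=m\}.\]

Let $C=\{z\in G_m:qz=0\}$, a coset of $K$ containing $M$. We claim that $C\cap\Omega_1=\emptyset$. For $z$ in this intersection, (\ref{eq:scalar}) gives $z=(q+1)z=\pi(\xi(z))$. Here $\xi(z)\in P_m=\Sigma_m\cup P_{r-1}$ and $z$ is a hole, so $\xi(z)\in F_z$. But $\xi(z)\notin A$, and its support meets that of a member of $F_z\cap A$. This contradicts Lemma~\ref{lem:partition}. As $4m\eps\le2/9$, it follows that at most $(2/9+o(1))p$ vectors of $A$ have images in $C$.

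We count these vectors again with characters. Let $T=\sum_{a\in D}[\bar a]$, and let $\chi\in\widehat G$ be nontrivial on $G_0$. Then $\chi(P)=\chi(E)$, so
\[\chi(T)^r=r!\,\chi(P)+O(N^{r-1})=O(N^{r-1}).\]
Thus $\chi(T)=o(N)$, and since $r\ge2$,
\[\sum_{x\in A}\chi(\bar x)=\frac{\chi(T^{(2)})\chi(T)^{r-1}}{(r-1)!}+O(N^{r-1})=o(p).\]
By orthogonality, $|A||K|/h+o(p)$ vectors of $A$ have images in $C$. By (\ref{eq:M}), $|K|\ge|M|\ge(8/(9m)-o(1))p$. So this number is at least $(16/27-o(1))p$, a contradiction.
\end{proof}

\subsection{$2n\not\equiv0,1\pmod{r+1}$}
We allow $1\le k\le r$ here, since the argument is also needed for $k=r$.

Let $\Gamma$ consist of the pairs $(a,-a)$ and, if $r=2$, also of the pairs $(a,a')$ with $a+a'$ faulty. Then $|\Gamma|=O(N)$. Let $M_0$ be the set of $z\in M$ such that no pair of distinct heavy directions of $z$ lies in $\Gamma$. By Lemma~\ref{lem:pairs} and (\ref{eq:M}),
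\begin{equation}\label{eq:beta}
\beta:=\frac{|M_0|}{h}\ge\frac{k+1}{m}-6\eps-o(1).
\end{equation}
For $z\in M_0$, the vector $\xi(z)$ has $k$ entries $\pm1$, and its support is the set of heavy directions of $z$.

\begin{proposition}\label{prop:kernel}
We have $k=r$ and $K=\{0\}$.
\end{proposition}
\begin{proof}
Suppose that $z,z+\kappa\in M_0$ with $\kappa\in K$. Then $\xi(z)$ and $\xi(z+\kappa)$ both have image $qz$, and we claim that they are equal. This is clear if $L$ has minimum distance at least $2r+2$. If $r=k=2$, it holds because $\xi(z)$ is not faulty. If $k=1$, it holds because distinct directions have distinct images.

So $z$ and $z+\kappa$ share a heavy direction $a$. That is, $z=\pi(2a+u)$ and $z+\kappa=\pi(2a+u')$ with $u,u'\in B$. For fixed $\kappa\ne0$, Lemma~\ref{lem:basic}(1) bounds the number of such $z$ by $N(\eps+o(1))|B|=(r\eps+o(1))h$.

By the Cauchy--Schwarz inequality, at least $\beta^2h|K|$ ordered pairs of elements of $M_0$ differ by an element of $K$. Therefore
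\[(\beta^2-r\eps-o(1))|K|\le1.\]
Since $\beta\ge5/(3m)-o(1)$ and $r\eps<1/(2m^2)$, we get $|K|\le m^2$. Multiplication by $q$ maps $M_0$ into $\pi(\Sigma_k)$, so $|M_0|\le m^2|\Sigma_k|=O(N^k)$. This forces $k=r$. Then $\beta\ge8/9-o(1)$ and $r\eps\le1/27$, which gives $|K|<2$.
\end{proof}

\subsection{$2n\equiv1\pmod{r+1}$}
Now $k=r$, and multiplication by $q$ is injective on $G_m$. To each $x=2a+u\in A$ with $\bar x\in M_0$ we attach $w=\xi(\bar x)-a\in B$. By (\ref{eq:scalar}),
\begin{equation}\label{eq:w}
\bar w=q\bar u+(2q-1)\bar a.
\end{equation}
The pair $(a,w)$ determines $q\bar x$, hence $\bar x$, and hence $x$ by Lemma~\ref{lem:partition}. The same lemma shows that $u$ and $w$ have disjoint supports. By (\ref{eq:beta}), the number of these vectors $x$ is
\begin{equation}\label{eq:many}
r|M_0|\ge(1-6\eps-o(1))N|B|.
\end{equation}

\begin{lemma}\label{lem:odd}
We have $(2q-1)G_0=\{0\}$. In particular, $h$ is odd.
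\end{lemma}
\begin{proof}
For $a\in D$, let $U_a$ be the set of $u\in B$ with $2a+u\in A$ and $\pi(2a+u)\in M_0$. Call $a$ \emph{rich} if $|U_a|\ge(1/2+\eps)|B|$. By (\ref{eq:many}) and $\eps\le1/54$, at least $(1-13\eps)N$ directions are rich.

Let $a,a'$ be rich, so that $|U_a\cap U_{a'}|\ge2\eps|B|$, and put $\kappa=(2q-1)\pi(a'-a)$. For $u\in U_a\cap U_{a'}$, the vector $w$ attached to $2a+u$ satisfies $\bar w+\kappa\in\pi(B)$ by (\ref{eq:w}). Distinct $u$ give distinct $w$, so $\kappa=0$ by Lemma~\ref{lem:basic}(1).

Thus the rich directions have images in one coset of $\{g\in G_0:(2q-1)g=0\}$. Since $(1-13\eps)^r\ge1-13r\eps\ge14/27$, Lemma~\ref{lem:basic}(2) shows that this subgroup has more than $h/2$ elements.
\end{proof}

Define the homomorphism $\psi:\Z^n\to G_0$ by $\psi(x)=2q\bar x$. By Lemma~\ref{lem:odd}, it agrees with $\pi$ on vectors of even weight. So two vectors whose weights have the same parity have equal images under $\psi$ if and only if they have equal images under $\pi$. Doubling (\ref{eq:w}) gives
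\begin{equation}\label{eq:double}
\psi(u)=2\psi(w).
\end{equation}

\begin{proposition}\label{prop:ternary}
We have $r=2$ and $3G_0=\{0\}$.
\end{proposition}
\begin{proof}
Let $W\subseteq B$ be the set of attached vectors. By (\ref{eq:many}), $|W|\ge(1-6\eps-o(1))|B|$. For each $w\in W$, fix $u(w)\in B$ satisfying (\ref{eq:double}) and with support disjoint from that of $w$.

There are $(r-1)|W|$ pairs $(w,b)$ with $w\in W$ and $b\in\supp w$, and $w-b\in\Sigma_{r-2}$ for each of them. Hence some $v\in\Sigma_{r-2}$ arises as $w-b$ for at least $(1-6\eps-o(1))N$ directions $b$. For these directions put
\[x_b=u(v+b)-2b.\]
Since $b\notin\supp u(v+b)$, we have $x_b\in\Sigma_m$. The $x_b$ are distinct, because $-b$ is the only direction in which $x_b$ has a coordinate greater than $1$. By (\ref{eq:double}), $\psi(x_b)=2\psi(v)$, so all the $x_b$ have the same image in $G$. Consequently, if $x_b$ shares a direction $s$ with another $x_{b'}$, then $x_b-s$ is faulty.

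If $r\ge3$, there are no faulty vectors by (B). The supports of the $x_b$ are then disjoint, and each has size at least $r-1\ge2$. This is impossible, as $1-6\eps>1/2$.

So $r=2$, $v=0$ and $\eps=1/54$. Each vector $x_b-s$ with $s\in\supp x_b$ has $-b$ in its support. Hence a faulty vector has this form for at most two directions $b$. After discarding at most $4\|E\|\le(2\eps+o(1))N$ directions, we are left with at least $(1-8\eps-o(1))N$ vectors $x_b$ with disjoint supports. As there are only $N$ directions, at least
\[(1-16\eps-o(1))N=(19/27-o(1))N\]
of them have support of size $1$. For these, $x_b=-3b$ and so $3\psi(b)=0$.

The images $\bar b$ of these directions lie in one coset of $\{g\in G_0:3g=0\}$. Since $(19/27)^2>1/3$ and $h$ is odd, Lemma~\ref{lem:basic}(2) shows that this subgroup is $G_0$.
\end{proof}

\subsection{The ternary case}
We now have $r=2$, $N\equiv1\pmod3$ and $H:=G_0\cong\Z_3^t$. Put $T_0=\sum_{a\in D}[\psi(a)]\in\Z[H]$. Since distinct directions have distinct images, $T_0$ is a subset of $H\setminus\{0\}$ and $E(0)=0$. Expanding the square, as in \cite{ZG}, gives $T_0^2=2P-T_0^{(2)}+(N-2)[0]$. Here $T_0^{(2)}=T_0$, so
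\begin{equation}\label{eq:ring}
T_0^2+T_0-(N-2)[0]=2H+2E.
\end{equation}

The next proof is an approximate version of Delsarte's argument \cite{D} that the weights of a projective two-weight code differ by a power of the characteristic. Its use of the granularity of Fourier coefficients is in the spirit of \cite{GOSSW}.

\begin{proposition}\label{prop:quadratic}
If $\sum_gE(g)^2\le N/108$, then $E=0$.
\end{proposition}
\begin{proof}
For $\chi\in\widehat H$, put $y(\chi)=2\chi(T_0)+1$. This is an odd integer, because $T_0=T_0^{(-1)}$ and $3H=\{0\}$. Put $R=\sqrt{4N-7}$. For nontrivial $\chi$, (\ref{eq:ring}) gives
\[y(\chi)^2=R^2+8\chi(E).\]
As $|\chi(E)|\le\|E\|\le N/108$, we have $|y(\chi)|\ge0.99R$ for large $n$. Hence
\begin{equation}\label{eq:near}
\bigl||y(\chi)|-R\bigr|\le\frac{4.03\,|\chi(E)|}{R}\qquad(\chi\ne1),
\end{equation}
and Parseval's identity gives
\begin{equation}\label{eq:parseval}
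\sum_{\chi\ne1}\bigl(|y(\chi)|-R\bigr)^2\le\frac h{26}.
\end{equation}

Let $3^j$ be the largest power of $3$ that divides all values of $y$. Let $y_0>0$ be an odd multiple of $3^j$ nearest to $R$. Call $\chi$ \emph{typical} if $\chi\ne1$ and $|y(\chi)|=y_0$. A nontrivial character that is not typical satisfies $||y(\chi)|-R|\ge3^j$. Since $9^j=O(N)=o(h)$, it follows from (\ref{eq:parseval}) that the proportion $\rho$ of characters that are not typical satisfies
\begin{equation}\label{eq:rho}
\rho\le 9^{-j}/25.
\end{equation}

Given $\chi_0,\dots,\chi_\ell\in\widehat H$, define
\[\phi:\F_3^\ell\to\widehat H,\qquad \phi(i_1,\dots,i_\ell)=\chi_0\chi_1^{i_1}\cdots\chi_\ell^{i_\ell}.\]
By the definition of $y$, all Fourier coefficients of $y\circ\phi$ lie in $\Z[\omega]$, where $\omega$ is a primitive cube root of unity. In particular, $3^\ell$ divides $\sum_iy(\phi(i))$.

\smallskip\noindent\textbf{Step 1: $3^{j+1}\nmid y_0$.}
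Take $\ell=j+1$ and $\chi_0$ with $3^{j+1}\nmid y(\chi_0)$. Choose $\chi_1,\dots,\chi_\ell$ independently and uniformly. Each $\phi(i)$ with $i\ne0$ is uniform, and $3^\ell\rho<1$ by (\ref{eq:rho}). So for some choice all these $\phi(i)$ are typical. If $3^{j+1}$ divided $y_0$, we would get
\[\sum_iy(\phi(i))\equiv y(\chi_0)\not\equiv0\pmod{3^\ell},\]
a contradiction.

\smallskip\noindent\textbf{Step 2: $3^j>R/7$.}
Take $\ell=2j+2$, and choose $\chi_0,\dots,\chi_\ell$ independently and uniformly. Let $\sigma=\sgn y$ and $f=\sigma\circ\phi$. Let $V$ be the sum of the fourth powers of the moduli of the Fourier coefficients of $f$.

By (\ref{eq:rho}), with probability at least $16/25$ every $\phi(i)$ is typical, and then $f=(y\circ\phi)/y_0$. In that event, each Fourier coefficient of $f$ lies in both $y_0^{-1}\Z[\omega]$ and $3^{-\ell}\Z[\omega]$. By Step 1 it lies in $3^{-j}\Z[\omega]$, so it is zero or has modulus at least $3^{-j}$. Parseval's identity then gives $V\ge9^{-j}$. Thus
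\[\mathbb E V\ge\tfrac{16}{25}\,9^{-j}.\]

On the other hand, $V$ is the average of
\[f(i)f(i+i')f(i+i'')f(i+i'+i'')\]
over $i,i',i''\in\F_3^\ell$. The pairs $(i',i'')$ that are linearly dependent form a proportion at most $4\cdot3^{-\ell}$. For any other pair, $\phi(i)$, $\phi(i+i')$ and $\phi(i+i'')$ are independent and uniform, so the product has expectation $\sum_g|\hat\sigma(g)|^4$.

The Fourier coefficients of $y/R$ are at most $2/R$ in modulus, as $T_0$ is a subset of $H\setminus\{0\}$. The average of $|\sigma-y/R|$ is at most $1/R$, by (\ref{eq:parseval}) and $y(1)=2N+1=o(h)$. Hence $|\hat\sigma(g)|\le3/R$ for all $g$, and $\sum_g|\hat\sigma(g)|^4\le9/R^2$. We conclude that
\[\frac{16}{25}\,9^{-j}\le\frac49\,9^{-j}+\frac9{R^2}.\]
This gives $9^j\ge44R^2/2025>R^2/49$.

\smallskip\noindent\textbf{Step 3.}
By Step 2 and (\ref{eq:near}), a nontrivial character that is not typical has $|\chi(E)|>R^2/29>\|E\|$, which is impossible. So $\chi(E)=(y_0^2-R^2)/8$ for all $\chi\ne1$, and $E$ is constant on $H\setminus\{0\}$. Since $\|E\|<h-1$ and $E(0)=0$, we get $E=0$.
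\end{proof}

For the absolute defect, we reduce (\ref{eq:ring}) modulo $3$, as is done for exact tilings in \cite{LZ,ZG}.

\begin{proposition}\label{prop:cover}
All coefficients of $E$ are nonnegative.
\end{proposition}
\begin{proof}
Multiply (\ref{eq:ring}) by $T_0-[0]$. Since $N\equiv1$ and $T_0^3\equiv T_0^{(3)}=N[0]$ modulo $3$, we obtain
\[(T_0-[0])E\equiv0\pmod3.\]
Let $X=\{g:3\nmid E(g)\}$, and suppose that $g\in X$. For $a\in D$, the coefficient at $g+\psi(a)$ gives
\[\sum_{b\in D}E(g+\psi(a-b))\equiv E(g+\psi(-2a))\pmod3.\]
The term $b=a$ is not divisible by $3$. So $g+\bar v\in X$ for $v=-2a$, or for some $v=a-b$ with $b\ne a$. Each $v\in\Sigma_2$ arises from at most two directions $a$. By (\ref{eq:count}),
\[N/2\le|X|+\|E\|\le2\|E\|,\]
contrary to (A). Thus $3$ divides every coefficient of $E$. These coefficients are at least $-1$, so they are nonnegative.
\end{proof}

\subsection{The construction and the end of the proof}
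We no longer assume (A) and (B).

\begin{proposition}\label{prop:prep}
If $n=2^t$ with $t\ge3$ odd, there is a lattice with $\Delta_2(L)=\delta_2(L)=4n-2$.
\end{proposition}
\begin{proof}
Let $L\subseteq\Z^n$ be the preimage of the code in Lemma~\ref{lem:prep}. It has index $4n^2$ and its vectors have even weight, so $|G_0|=2n^2$. A vector of $L$ of weight at most $4$ is zero modulo $4$, so it is $0$ or $\pm4e_i$. Hence the only coincidences among the images of the $2n^2+1$ vectors of $P_2$ are $\pi(2e_i)=\pi(-2e_i)$. So $E$ has $n$ coefficients $1$ and $n-1$ coefficients $-1$, and the rest are zero. The result follows from Lemma~\ref{lem:even}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large and suppose that $\Delta_2(L)\le n/27$. Then (A) and (B) hold, and $\sum_gE(g)^2\le N/108$ by Lemma~\ref{lem:even}. Propositions~\ref{prop:ternary} and \ref{prop:quadratic} give $E=0$, contrary to Theorem~\ref{thm:ZG}. For the finitely many remaining $n\ge4$, $n\ne11$, that theorem gives $\Delta_2(L)\ge1$. This proves (1), and (2) is Proposition~\ref{prop:prep}.
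\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
If the inequality fails, then $\delta_r(L)\le4p/(d^3n)=2\eps p/N$, so (A) and (B) hold. Proposition~\ref{prop:ternary} gives $r=2$. The integer $\Delta_2(L)=\delta_2(L)$ is then at most $n/27+1/(54n)$, and hence at most $n/27$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
We may assume that $\delta_2(L)\le n/27$. By Propositions~\ref{prop:ternary} and \ref{prop:cover}, $G\cong\Z_2\times\Z_3^t$ and $E$ is nonnegative. So $L$ meets every double sphere of radius $2$, and
\[\delta_2(L)=2(2n^2+1-3^t).\]
Write $t=2l+i$ with $i\in\{0,1\}$, and put $\alpha=\sqrt{3^i/2}$. Since $3^l\le2n$, Lemma~\ref{lem:ridout} with $\eta/2$ in place of $\eta$ gives
\[|2n^2-3^t|=2\,|n-3^l\alpha|\,(n+3^l\alpha)\ge2c'n(2n)^{-\eta/2}.\]
Hence $\delta_2(L)\ge n^{1-\eta}$ for large $n$.
\end{proof}

\end{document}
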